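\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Mult}{\mathbf{Mult}}

\begin{document}

\title[Presburger arithmetic with sine]{Short proofs of the decidability bounds for Presburger arithmetic with sine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blanchard and Hieronymi proved that sine-Presburger sentences with four quantifier blocks are undecidable, and that existential ones are decidable under Schanuel's conjecture. We give short proofs of both theorems. For the first, one identity between remainders modulo $2\pi$ defines integer multiplication. This lowers the number of blocks from four to two, which is optimal under Schanuel's conjecture. For the second, we show that a system of equations and inequalities either has all its integer solutions on finitely many computable hyperplanes, or reduces to a real problem on a bounded box.
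\end{abstract}

\maketitle

\section{Introduction}

A \textbf{term} is an expression formed from variables and rational constants using addition, multiplication by rational constants, and sine, nested to any depth. A \textbf{sine-Presburger sentence} ($\sin$-PA sentence) has the shape
\[ Q_1x_1\in\Z^{n_1}\ \dots\ Q_rx_r\in\Z^{n_r}\ \ \Phi(x_1,\dots,x_r), \]
where the quantifiers $Q_j$ alternate and $\Phi$ is a Boolean combination of equations and inequalities between terms.

These sentences were introduced by Blanchard and Hieronymi \cite{BH}, who proved two theorems about them. Our purpose is to give much simpler proofs of both. Their first theorem says that truth of $\exists^K\forall^K\exists^K\forall^K$ $\sin$-PA sentences is undecidable for $K=3388$. It follows from the next statement by adding dummy variables.

\begin{thmA}
No algorithm decides the truth of $\exists^{28}\forall^{11}$ $\sin$-PA sentences.
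\end{thmA}

The proof in \cite{BH} codes finite subsets of $\N^2$ by four interleaved sequences of best approximations. It builds on work of Hieronymi and Tychonievich \cite{HT} and of Hieronymi, Nguyen, and Pak \cite{HNP}; see Karimov, Nieuwveld, and Ouaknine \cite{KNO} for a recent general framework for undecidability proofs by coding. We define multiplication directly. If $\rho(x)\in(-\pi,\pi)$ denotes the remainder of the integer $x$ modulo $2\pi$, then
\[ xy=z\iff \exists w\in\Z\quad \rho(x)\rho(y)-\rho(z)=2\pi\rho(w), \]
and every polynomial equation between remainders can be expressed by a universal formula. Theorem A then reduces to Hilbert's tenth problem. We have not found the undecidability of the $\exists\forall$ fragment in the literature.

Three devices in this argument have precedents. Denef \cite{Denef} recovers integers by specializing a transcendental element. Richardson \cite{Richardson} combines sines with bounds on derivatives to control the error in a polynomial equation. Konieczny \cite{Konieczny} dilates the solutions of a Diophantine equation by an integer with small remainder.

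On the decidable side, Anai and Weispfenning \cite{AW} treat problems in which a single variable occurs inside the trigonometric function. The second theorem of \cite{BH} allows arbitrary terms, at the price of a conjecture.

\begin{thmB}[Blanchard and Hieronymi]
If Schanuel's conjecture is true, then there is an algorithm that decides the truth of existential $\sin$-PA sentences.
\end{thmB}

Our algorithm is a recursion on the number of variables. A nontrivial equation confines the integer solutions to finitely many hyperplanes, and on each hyperplane there is one variable fewer. For a system of strict inequalities, linear programming duality leaves two cases. Either the solutions are again confined to finitely many hyperplanes, or all non-periodic inequalities can be discarded at once. What then remains is a question about real points in a box.

Like \cite{BH}, we answer that question with the theorem of Macintyre and Wilkie on restricted sine. We also take several ideas from \cite{BH}: splitting a term into a linear and a periodic part, comparing the arguments of the sines in an equation, passing to level sets, and replacing integer points by real ones through density. The saving comes from asking only for hyperplanes that \emph{contain} the solutions. We need no exact description of the solutions of an equation, no divisibility predicates, and no decision procedure for $(\R,<,+,\sin)$. The argument also repairs one step of the original proof (Example \ref{ex:gap}). Neither of our proofs uses a result of \cite{BH}.

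\section{Preliminaries}

\subsection{Notation}
We write $\N=\{0,1,2,\dots\}$ and $\ii=\sqrt{-1}$. A term in $x=(x_1,\dots,x_n)$ defines an analytic function on $\R^n$, and $t\equiv u$ means that $t$ and $u$ define the same function. The \textbf{depth} of a term is the maximal number of nested sines in it. A \textbf{hyperplane} is a set $\{x\in\R^n:\ell(x)=c\}$, where $\ell$ is a nonzero rational linear form and $c\in\Q$.

A $\sin$-PA formula is like a $\sin$-PA sentence, but may have free integer variables. It is $\exists^a\forall^b$ if its prefix consists of $a$ existential quantifiers followed by $b$ universal ones. We allow absolute values in formulas, since a case distinction on signs removes them without new quantifiers.

\subsection{Number theory and linear inequalities}
We use Lindemann's theorem that $\pi$ is transcendental. The irrationality of $\pi$ already gives the following case of Kronecker's theorem.

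\begin{fact}\label{fact:dense}
For all positive integers $N$ and $k_0$, the integers $k\ge k_0$ are dense in $\R/2\pi N\Z$. In particular, $\{\sin k:k\in\Z\}$ is dense in $[-1,1]$.
\end{fact}

The hypothesis of Theorem B is the following.

\begin{conj}[Schanuel]
If $\alpha_1,\dots,\alpha_m\in\C$ are linearly independent over $\Q$, then the field $\Q(\alpha_1,\dots,\alpha_m,e^{\alpha_1},\dots,e^{\alpha_m})$ has transcendence degree at least $m$ over $\Q$.
\end{conj}

We need linear programming duality over $\Q$ in the form below, where denominators have been cleared.

\begin{fact}[Gordan; see {\cite[Section 7.8]{Schrijver}}]\label{fact:gordan}
Let $(\ell_j)_{j\in J}$ be a finite family of rational linear forms on $\R^n$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $\sum_{j\in J}\lambda_j\ell_j=0$ for some $\lambda_j\in\N$, not all zero;
\item[(ii)] some $v\in\Z^n$ satisfies $\ell_j(v)>0$ for all $j\in J$.
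\end{enumerate}
\end{fact}

\subsection{Decidability results}
Each of the two theorems rests on one published result from logic. The first is the unsolvability of Hilbert's tenth problem with a fixed number of unknowns.

\begin{fact}[Matiyasevich; see Jones \cite{Jones}]\label{fact:h10}
No algorithm decides whether a given polynomial in $\Z[X_1,\dots,X_9]$ has a zero in $\N^9$.
\end{fact}

\begin{fact}[Macintyre and Wilkie \cite{MW}; see {\cite[Theorem 3.1]{Mac16}}]\label{fact:mw}
Under Schanuel's conjecture, the first-order theory of $(\R,<,+,\cdot,\sin|_{[0,1]})$ is decidable.
\end{fact}

\begin{cor}\label{cor:box}
Under Schanuel's conjecture, one can decide
\begin{enumerate}
\item[(i)] given a quantifier-free formula $\Phi(x)$ and $M\in\N$, whether $\Phi$ has a real solution in $[0,M]^n$;
\item[(ii)] given a term $t$, whether $t\equiv0$.
\end{enumerate}
\end{cor}
\begin{proof}
Using $|\sin y|\le1$, compute $k$ such that every argument of a sine in $\Phi$ has absolute value at most $3^k$ on $[0,M]^n$. The identities $\sin(-y)=-\sin y$ and $\sin 3y=3\sin y-4\sin^3y$ define sine on $[-3^k,3^k]$ from $\sin|_{[0,1]}$, effectively in $k$. So (i) follows from Fact \ref{fact:mw}. Since $t$ is analytic, $t\equiv0$ holds exactly when $t\ne0$ has no solution in $[0,1]^n$. This gives (ii).
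\end{proof}

\section{Upper bound for decidability}

This section proves Theorem A and does not use Schanuel's conjecture. We construct an $\exists^1\forall^6$ formula $\Mult(x,y,z)$ that defines $xy=z$, and then apply Fact \ref{fact:h10}.

\subsection{Constructing $\Mult$}

\begin{defn}
The \textbf{remainder} $\rho(z)$ of $z\in\Z$ is the unique element of $z+2\pi\Z$ in $(-\pi,\pi)$. We apply $\rho$ to tuples coordinatewise.
\end{defn}

Because $\pi$ is transcendental, there is a ring homomorphism $h:\Z[\pi]\to\Z$ with $h(\pi)=0$. It satisfies $h(\rho(z))=z$ for all $z\in\Z$.

\begin{lem}\label{lem:poly}
From $F\in\Z[T_1,\dots,T_n]$ one can compute a $\forall^{n+1}$ $\sin$-PA formula that defines $\{z\in\Z^n:F(\rho(z))=0\}$.
\end{lem}
\begin{proof}
Suppose first that every monomial of $F$ has odd total degree. Let $a_1,\dots,a_n$ be new variables, and let $u_j$ abbreviate $4\sin a_j$. The identity
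\begin{align*}
4\sin\alpha\sin\beta\sin\gamma={}&\sin(\alpha+\beta-\gamma)+\sin(\alpha-\beta+\gamma)\\
&+\sin(-\alpha+\beta+\gamma)-\sin(\alpha+\beta+\gamma)
\end{align*}
shortens a product of sines by two factors. Applying it repeatedly, we write $F(u)$ as a term in $a$. By bounding the partial derivatives of $F$, compute $C\in\N$ with
\[ |F(u)-F(u')|\le C\sum_j|u_j-u'_j|\qquad\text{for all }u,u'\in[-4,4]^n. \]
We claim that $F(\rho(z))=0$ is equivalent to the $\sin$-PA formula
\begin{equation}\label{eq:forall}
\forall a\in\Z^n\ \Big[\bigwedge_j\big(u_j\ge0\leftrightarrow\sin z_j\ge0\big)\ \rightarrow\ |F(u)|\le5C\sum_j\Big|\sin\frac{u_j-z_j}{2}\Big|\,\Big].
\end{equation}
Put $\delta_j=u_j-\rho(z_j)$. The sum in \eqref{eq:forall} equals $\sum_j|\sin(\delta_j/2)|$. The premise says that, for each $j$, the numbers $u_j$ and $\rho(z_j)$ are both negative or both nonnegative.

Suppose $F(\rho(z))=0$ and the premise holds. Then $|\delta_j|\le4$. Since sine is concave on $[0,2]$ and $5\sin2>4$, we have $|\delta_j|\le5|\sin(\delta_j/2)|$. The inequality in \eqref{eq:forall} now follows from $|F(u)|\le C\sum_j|\delta_j|$.

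Conversely, suppose \eqref{eq:forall} holds. By Fact \ref{fact:dense} there is a sequence of tuples $a\in\Z^n$ along which every $\delta_j$ tends to $0$ from above. The premise eventually holds along this sequence, and in the limit we get $|F(\rho(z))|\le0$. This proves the claim.

For arbitrary $F$, multiply each monomial of even total degree by a new variable $T_0$, apply the case just treated, and substitute $z_0=1$. As $\rho(1)=1$, the resulting formula defines the required set.
\end{proof}

\begin{lem}\label{lem:mult}
Integers $x,y,z$ satisfy $xy=z$ if and only if there is $w\in\Z$ with
\begin{equation}\label{eq:mult}
\rho(x)\rho(y)-\rho(z)=2\pi\rho(w).
\end{equation}
Consequently $xy=z$ is defined by an $\exists^1\forall^6$ $\sin$-PA formula $\Mult(x,y,z)$.
\end{lem}
\begin{proof}
Applying $h$ to \eqref{eq:mult} gives $xy=z$. Conversely, let $xy=z$, and write $\rho(x)=x+2\pi k$, $\rho(y)=y+2\pi l$, and $\rho(z)=z+2\pi m$. With $w=xl+yk-m$ we have
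\[ \frac{\rho(x)\rho(y)-\rho(z)}{2\pi}=w+2\pi kl. \]
The left side has absolute value less than $(\pi^2+\pi)/(2\pi)<\pi$, so it equals $\rho(w)$.

Since $2\pi=7-\rho(7)$, equation \eqref{eq:mult} is a polynomial equation with integer coefficients in the remainders of $x,y,z,w,7$. Lemma \ref{lem:poly} expresses it by a $\forall^6$ formula.
\end{proof}

This already makes the $\exists\forall$ fragment undecidable. To bound the number of variables, we evaluate a whole polynomial in one step.

\begin{proof}[Proof of Theorem A]
Let $P\in\Z[X_1,\dots,X_9]$ have degree at most $d$, and let
\[ H(T_0,\dots,T_9)=T_0^d\,P(T_1/T_0,\dots,T_9/T_0). \]
We claim that $x\in\Z^9$ is a zero of $P$ if and only if $H(\rho(q),\rho(qx))=0$ for some integer $q>0$. If $q$ exists, applying $h$ gives $q^dP(x)=0$. Conversely, let $P(x)=0$. By Fact \ref{fact:dense}, choose $q>0$ with $|x_j\rho(q)|<\pi$ for all $j$. Then $\rho(qx_j)=x_j\rho(q)$, so $H(\rho(q),\rho(qx))=\rho(q)^dP(x)=0$.

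Hence $P$ has a zero in $\N^9$ if and only if there are $q\in\Z$ and $x,y\in\Z^9$ with
\[ q>0\ \wedge\ \bigwedge_{j=1}^9\big(x_j\ge0\wedge\Mult(q,x_j,y_j)\big)\ \wedge\ H(\rho(q),\rho(y))=0. \]
By Lemma \ref{lem:poly}, the last conjunct is $\forall^{11}$. Move the nine existential quantifiers of the copies of $\Mult$ to the front, for a total of $1+9+9+9=28$. Universal quantifiers distribute over conjunction, so all conjuncts can share the same eleven universal variables. We have computed an $\exists^{28}\forall^{11}$ sentence that is true exactly when $P$ has a zero in $\N^9$, and Fact \ref{fact:h10} finishes the proof.
\end{proof}

\section{Lower bound for decidability}

We turn to Theorem B. We give one reduction for equations and one for strict inequalities, and then combine them.

\subsection{Tools}
Let $x=(x_1,\dots,x_n)$ with $n\ge1$. Collecting summands puts any term $t(x)$ in the form
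\begin{equation}\label{eq:form}
t=\ell+p,\qquad p=c+\sum_{j=1}^kr_j\sin u_j,
\end{equation}
where $\ell$ is a rational linear form, $c,r_j\in\Q$, and the $u_j$ are terms of smaller depth than $t$. We call $\ell$ the \textbf{linear part} and $p$ the \textbf{periodic part} of $t$.

Clearly $|p|\le|c|+\sum_j|r_j|$. We can also compute an integer $N\ge1$ such that $p$ is invariant under translation by $2\pi N\Z^n$. Indeed, by induction on depth, take $N$ that works for the periodic parts of all $u_j$ and clears the denominators in their linear parts. Such a translation then changes each $u_j$ by an element of $2\pi\Z$.

\begin{defn}
A \textbf{cover} of a formula $\Phi(x)$ is a finite, possibly empty, set of hyperplanes whose union contains every solution of $\Phi$ in $\Z^n$.
\end{defn}

\subsection{Reduction of equations, with Schanuel's conjecture}
Our aim here is the following statement.

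\begin{thm}\label{thm:eq}
Under Schanuel's conjecture, from a term $t\not\equiv0$ one can compute a cover of the equation $t=0$.
\end{thm}

The next lemma is essentially \cite[Lemma 4.7]{BH}. We prove it by a single application of the conjecture, in the manner familiar from work on iterated exponentials \cite{Mac91,Chow}.

\begin{lem}\label{lem:indep}
Let $a_1,\dots,a_k$ be values of variable-free terms, and suppose that the $2k+1$ numbers $0,\pm a_1,\dots,\pm a_k$ are distinct. Under Schanuel's conjecture, $1,\sin a_1,\dots,\sin a_k$ are linearly independent over $\Q$.
\end{lem}
\begin{proof}
Let $V$ be the $\Q$-span of $1$ and the values of all subterms of the given terms. It is already spanned by $1$ and the values of those subterms that begin with a sine. So $V$ has a basis $b_1,\dots,b_m$ in which each $b_l$ is either $1$ or the sine of an element of $V$. Choose an integer $D\ge1$ such that every $a_j$ is an integer combination of the $b_l/D$. Put $\zeta_l=e^{\ii b_l/D}$ and $K=\Q(\zeta_1,\dots,\zeta_m)$.

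For each $a\in V$, some positive integer power of $e^{\ii a}$ lies in $K$. Hence $\sin a=(e^{\ii a}-e^{-\ii a})/(2\ii)$ is algebraic over $K$. In particular, every $b_l$ is algebraic over $K$. Schanuel's conjecture for $\ii b_1/D,\dots,\ii b_m/D$ now shows that $K$ has transcendence degree $m$. Thus $\zeta_1,\dots,\zeta_m$ are algebraically independent over $\Q$, and therefore over $\Q(\ii)$.

The numbers $1,e^{\pm\ii a_1},\dots,e^{\pm\ii a_k}$ are distinct Laurent monomials in the $\zeta_l$. So they are linearly independent over $\Q(\ii)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eq}]
We use induction on the depth of $t$. Write $t$ as in \eqref{eq:form}. With the test of Corollary \ref{cor:box}(ii), delete the summands with $u_j\equiv0$ and merge any two with $u_j\equiv\pm u_l$. Then delete those with $r_j=0$.

If no sine is left, then $t$ is a nonzero rational affine function, and its zero set is a hyperplane or is empty. Otherwise, consider the terms
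\[ u_j\quad(1\le j\le k),\qquad u_j\pm u_l\quad(1\le j<l\le k). \]
They have smaller depth than $t$ and none is identically zero, so we can compute a cover for the vanishing of each. If $z\in\Z^n$ and $t(z)=0$, then $1,\sin u_1(z),\dots,\sin u_k(z)$ are linearly dependent over $\Q$. By Lemma \ref{lem:indep}, one of the listed terms vanishes at $z$. The union of their covers is therefore a cover of $t=0$.
\end{proof}

\subsection{Reduction of inequalities, without Schanuel's conjecture}
Strict inequalities are handled by Gordan's alternative.

\begin{thm}\label{thm:ineq}
From a conjunction $\Phi(x)$ of inequalities $t_1>0,\dots,t_m>0$ one can compute one of the following:
\begin{enumerate}
\item[(i)] a cover of $\Phi$;
\item[(ii)] a quantifier-free formula $\Psi(x)$ and $M\in\N$ such that $\Phi$ has a solution in $\Z^n$ if and only if $\Psi$ has a real solution in $[0,M]^n$.
\end{enumerate}
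\end{thm}
\begin{proof}
Write $t_j=\ell_j+p_j$ as in \eqref{eq:form}. Compute positive integers $R$ and $N$ such that every $p_j$ satisfies $|p_j|\le R$ and is invariant under $2\pi N\Z^n$. Let $J=\{j:\ell_j\ne0\}$. By exhaustive search, find a witness to one of the two alternatives in Fact \ref{fact:gordan}. (If $J$ is empty, $v=0$ witnesses the second.)

\emph{Case 1: $\sum_{j\in J}\lambda_j\ell_j=0$, with all $\lambda_j\in\N$ and $\lambda_s\ge1$ for some $s\in J$.} Every solution $z\in\Z^n$ of $\Phi$ has $\ell_j(z)>-R$ for all $j$. Therefore
\[ -R<\ell_s(z)=-\frac1{\lambda_s}\sum_{j\in J\setminus\{s\}}\lambda_j\ell_j(z)\le R\sum_{j\in J}\lambda_j. \]
Also $\ell_s(z)\in\frac1D\Z$, where $D$ is a common denominator of the coefficients of $\ell_s$. This leaves a finite, computable list of possible values of $\ell_s(z)$. As $\ell_s\ne0$, the corresponding level sets of $\ell_s$ form a cover of $\Phi$.

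\emph{Case 2: $v\in\Z^n$ and $\ell_j(v)>0$ for all $j\in J$.} Let $\Psi$ be the conjunction of the inequalities $t_j>0$ with $j\notin J$, and let $M=7N$. The set $U$ of real solutions of $\Psi$ is open and invariant under $2\pi N\Z^n$. If $\Phi$ has a solution, then $U$ is nonempty, and by invariance it meets $[0,M]^n$.

Conversely, suppose $U$ is nonempty. By Fact \ref{fact:dense}, applied in each coordinate, $U$ contains a point $z\in\Z^n$. The same fact gives a sequence of integers $k\to\infty$ that tends to $0$ in $\R/2\pi N\Z$. Along this sequence, $z+kv$ tends to $z$ modulo $2\pi N\Z^n$, so it eventually lies in $U$. For $j\in J$ we have
\[ t_j(z+kv)\ge\ell_j(z)+k\ell_j(v)-R\longrightarrow\infty. \]
Hence $z+kv$ is an integer solution of $\Phi$ for all large $k$ in the sequence.
\end{proof}

\begin{example}\label{ex:gap}
Consider $-x<0\wedge\frac9{10}<\sin x$. The construction in the proof of \cite[Theorem 4.17]{BH} retains only the level set $x=1$. However, $x=1$ is not a solution, while $x=2$ is. That proof moves a solution along a coordinate direction until an inequality fails, and overlooks that the failing inequality may be periodic. Here the system falls under Case 2, and the inequality $-x<0$ is discarded.
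\end{example}

\subsection{The decision procedure}

\begin{proof}[Proof of Theorem B]
We decide $\exists x\in\Z^n\ \Phi(x)$, for quantifier-free $\Phi$, by recursion on $n$. For $n=0$, use Corollary \ref{cor:box}(i).

Let $n\ge1$. By trichotomy, $\Phi$ is equivalent to a disjunction of conjunctions of conditions $t=0$ and $t>0$. We treat the disjuncts separately, so assume that $\Phi$ is one such conjunction. Using Corollary \ref{cor:box}(ii), remove each equation $t=0$ with $t\equiv0$. If an equation remains, Theorem \ref{thm:eq} gives a cover of it, and hence of $\Phi$. If none remains, apply Theorem \ref{thm:ineq}. It gives either a cover of $\Phi$ or an equivalent question that Corollary \ref{cor:box}(i) answers.

It remains to decide, for each hyperplane of a cover, whether $\Phi$ has an integer solution on it. Clear denominators in the equation of the hyperplane. The Euclidean algorithm yields $A\in\mathrm{GL}_n(\Z)$ such that the substitution $x=Ay$ turns this equation into $gy_n=c$, with $g,c\in\Z$ and $g\ne0$. If $g$ does not divide $c$, the hyperplane has no integer points. Otherwise we must decide
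\[ \exists y_1,\dots,y_{n-1}\in\Z\quad\Phi\big(A(y_1,\dots,y_{n-1},c/g)\big). \]
This is an existential $\sin$-PA sentence in $n-1$ variables, so the recursion applies.
\end{proof}

\section{Conclusion}

Under Schanuel's conjecture, Theorems A and B locate the boundary exactly: one block of quantifiers is decidable and two blocks are not.

Fact \ref{fact:h10} is needed only for the improvement to two blocks. The four-block theorem is deduced in \cite{BH} from a result of \cite{HNP} together with an $\exists^{10}\forall^{14}$ formula which, as four parameters vary, defines every finite set $S\subseteq\N^2$. Lemma \ref{lem:mult} gives such a formula by G\"odel's coding. Take the injective map $c(s,t)=1+s+(s+t)^2$ and the condition
\[ c(s,t)\le X_3\quad\text{and}\quad 1+c(s,t)X_2\ \text{ divides }\ X_1. \]
It involves three products and is $\exists^6\forall^6$. To define $S$, let $X_3$ bound $c$ on $S$, let $X_2=X_3!$, and let $X_1=\prod_{(s,t)\in S}(1+c(s,t)X_2)$. This works because the numbers $1+jX_2$ with $1\le j\le X_3$ exceed $1$ and are pairwise coprime.

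Finally, formula \eqref{eq:forall} places one sine inside another. The definition of $\sin$-PA sentences permits this, although the coding in \cite{BH} does not make use of it. We do not know whether $\exists\forall$ sentences without nested sines are decidable.

\end{document}
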